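\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\scri}{\mathscr I}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}(2,\RR)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Conformal invariance in three dimensions\\ from the modular group of the light cone}
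\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unitary, scale invariant quantum field theories in three spacetime dimensions. We assume a state-field correspondence and a stress tensor which generates null deformations of wedges. We prove that such a theory is conformal if and only if the modular group of the light cone is the dilation group, and that this is equivalent to a selection rule for two-point functions. In particular, a parity invariant theory with diagonal two-point functions is conformal. Vector fields of dimension two are allowed. The conclusion is global: the conformal group acts unitarily, and geometrically on a net with the original wedge algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether scale invariance implies conformal invariance is an old question in quantum field theory. For unitary theories with a stress tensor, Polchinski answered it in two spacetime dimensions \cite{Pol88}. In four dimensions, after the arguments of \cite{LPR13,DKST15}, a theorem giving a traceless stress tensor and local conformal Ward identities was recently obtained in \cite{OAI26}; see \cite{Nak26} for a review and extensions. These results are tied to the trace anomaly, which has no counterpart in three dimensions. There the usual criterion is the absence of a non-conserved vector field of dimension two, which could serve as a virial current. It has to be tested model by model \cite{DTW16,MPRVY19}, and gives no information when such a field is present.

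The question also has a modular form. In a conformal theory the vacuum is a thermal state for the dilations on the algebra of the forward light cone $V$ \cite{BGL93}:
\begin{equation}\label{eq:cone}
 \Delta_V^{it}=D(e^{-2\pi t}).
\end{equation}
This equation makes sense in every scale invariant theory, and one can ask whether it forces conformal invariance. In two dimensions, M\"obius covariance was derived from conditions of this kind in \cite{MT19}; see \cite{MNO26} for the problem in a general geometric setting. In higher dimensions \eqref{eq:cone} does not suffice, even with a stress tensor, as the free Maxwell field in five or more dimensions shows \cite{ENR11,Max26}.

We answer the modular question in three dimensions. Our assumptions, listed in Section \ref{sec:axioms}, are the Wightman axioms with scale covariance, a state-field correspondence, and the standard description of null cuts by the stress tensor \cite{FLPW16,CTT17}. Theorem \ref{thm:main} shows that conformal covariance is then equivalent to \eqref{eq:cone}, and also to the following selection rule: for all fields $\phi_1,\phi_2$,
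\begin{equation}\label{eq:rule}
 (-x^2)^{d_1}\,\la\Omega,\phi_1(x)\phi_2(0)\Omega\ra\quad\text{is a rational function of spacelike }x,
\end{equation}
where $d_1$ is the scaling dimension of $\phi_1$. For scalars, \eqref{eq:rule} says that the two-point function vanishes unless $d_1-d_2\in2\ZZ$. It holds whenever the fields are the derivatives of mutually orthogonal fields whose two-point functions are even in spacelike $x$. The theorem is therefore a converse of Polyakov's orthogonality relation \cite{Poly70}. Note that \eqref{eq:rule} does not prescribe the tensor structure of two-point functions. In particular, at that level it allows a non-conserved virial current.

We do not prove that \eqref{eq:rule} holds in every theory with a stress tensor. The three-dimensional problem without this condition is reduced here to a statement on two-point functions, and remains open.

The proof uses the light cone cut by a null plane. This region is the causal completion of a parabolic null cut; it also appears in \cite[Section 4.4]{Nak26}. By an adaptation of \cite{GLW98,MT19}, its modular operator gives a positive operator $K_n$ for every null vector $n$. This step works in any dimension, and the problem is to show that $K_n$ is \emph{linear} in $n$. We first prove that \eqref{eq:rule} makes all three-point functions elementary: they are finite sums of polynomials times powers of the distances. (For globally conformal fields, rationality is a theorem of \cite{NT01}; we use no conformal symmetry.) We then show that the matrix elements of the stress tensor extend smoothly to conformal infinity, up to an improvement term. This is where three dimensions are essential. Linearity follows from Stokes' theorem.

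Section \ref{sec:pre} fixes the setting and proves the equivalence of \eqref{eq:cone} and \eqref{eq:rule}. Three-point functions are studied in Section \ref{sec:three}. In Section \ref{sec:cut} we construct the operators $K_n$ and prove their linearity. The conformal representation and the conformal net are built in Section \ref{sec:conf}. Section \ref{sec:remarks} discusses the limits of the result.

\section{Preliminaries}\label{sec:pre}

\subsection{Standard subspaces and modular inclusions}

Scalar products are antilinear in the first entry. For standard subspaces we refer to \cite{Lon08}. If $\Omega$ is cyclic and separating for a von Neumann algebra $\cM$, then $\overline{\cM_\sa\Omega}$ is standard and has the same modular operator as $(\cM,\Omega)$. For a standard subspace $H$, the symplectic complement is $H'=\Delta_H^{1/2}H$, and $\|\Delta_H^{1/4}\psi\|\le\|\psi\|$ on $H$. A closed cyclic real subspace of $H$ which is invariant under $\Delta_H^{it}$ equals $H$.

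\begin{theorem}[\cite{Wie93,AZ05}]\label{thm:hsm}
Let $\cN\subset\cM$ have a common cyclic and separating vector, and let $\Delta_\cM^{\mp it}\cN\Delta_\cM^{\pm it}\subset\cN$ for $t\ge0$. Then the two modular groups generate a representation of the $ax+b$ group. Its translations $e^{isE}$ have a generator $E\ge0$, and
\[
 \Delta_\cM^{it}E\Delta_\cM^{-it}=e^{\mp2\pi t}E,\qquad \cN=e^{\pm iE}\cM e^{\mp iE}.
\]
\end{theorem}

We call $E$ the \textbf{generator} of the inclusion. For an interval $I$ of $\RR\cup\{\infty\}$, let $\lambda_I$ be the M\"obius flow fixing its endpoints, obtained by conjugation from $\lambda_{(0,\infty)}(t)u=e^{-2\pi t}u$.

\begin{lemma}[{\cite[Lemma 1.1]{GLW98}}]\label{lem:glw}
Three unitary one-parameter groups which satisfy pairwise the commutation relations of $\lambda_{(0,\infty)}$, $\lambda_{(0,1)}$, $\lambda_{(-\infty,1)}$ are the images of these flows in a unitary representation of $\SLt$.
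\end{lemma}

The next lemma is well known.

\begin{lemma}\label{lem:incl}
Let $\cM,\cN\subset\cR$ be von Neumann algebras and let $\Omega$ be separating for $\cR$. If $\cM_\sa\Omega\subset\overline{\cN_\sa\Omega}$, then $\cM\subset\cN$.
\end{lemma}
\begin{proof}
For $A\in\cM_\sa$ choose $A_k\in\cN_\sa$ with $A_k\Omega\to A\Omega$. Then $A_k\to A$ on $\cR'\Omega$, which is a core for $A$. Hence the resolvents converge strongly, and $A\in\cN$.
\end{proof}

We also use two results on unitary representations of Lie groups. A vector which is smooth for each element of a basis of the Lie algebra is smooth for the group \cite{Goo69}. A Lie algebra of skew-symmetric operators on a dense invariant domain integrates to the simply connected group if the domain consists of analytic vectors for each element of a basis \cite{FSSS72}.

\subsection{Regions and conformal vector fields}\label{sec:geom}

On Minkowski space $M=\RR^{1+2}$ we use coordinates $(x^0,x^1,y)$ and put $u=x^0-x^1$, $v=x^0+x^1$. The Minkowski square is $x^2=uv-y^2$. With $V$ the open forward cone, set
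\[
 W_b=\{u<b,\ v>0\},\qquad C(a,b)=\{a<u<b,\ (u-a)v>y^2\}.
\]
Thus $W_b$ is a wedge, and $C(a,b)\subset W_b$ is the region whose future face is the null cut $\{u=b,\ v>y^2/(b-a)\}$. Poincar\'e transforms of the regions $C(a,b)$ are called \textbf{cut cones}. Those of direction $n$, a future null vector, are the translates of $C=V\cap\{n\cdot x<b\}$, $b>0$. The open causal complement of this region is
\begin{equation}\label{eq:compl}
 C'=\{x^2<0,\ n\cdot x>b\}.
\end{equation}

The special conformal vector fields are $\xi_b=2(b\cdot x)x-x^2b$, $b\in\RR^{1+2}$. In the inverted coordinate $X=x/x^2$, the field $\xi_b$ is the constant $-b$. We write $\xi=\xi_{\partial_v}=u^2\partial_u+uy\partial_y+y^2\partial_v$.

The simply connected conformal group $G$ acts on the cylinder $\RR\times S^2$. With time $\tau$ and polar angle $\chi$, Minkowski space is the set $|\tau|+\chi<\pi$, where
\[
 x^0=\frac{\sin\tau}{\omega},\qquad |\vec x|=\frac{\sin\chi}{\omega},\qquad \omega=\cos\tau+\cos\chi .
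\]
Its closure $\overline M$ is obtained by adding the null infinities $\scri^\pm$ and three \textbf{vertices} $i^0,i^\pm$. Near each vertex $X$ is an analytic chart, and $\omega/X^2$ is analytic and nonzero. The $G$-translates of $V$ are called \textbf{diamonds}. They include double cones, wedges and cut cones.

\subsection{Scale invariant theories with a stress tensor}\label{sec:axioms}

Our standing assumptions are (A1), (A2) and (A3) below.

\begin{itemize}
\item[(A1)] \textbf{Fields.} $\cF$ is a family of Hermitian, mutually local Wightman tensor fields on $\cH$, closed under differentiation. The vacuum $\Omega$ is unique and cyclic, and one-point functions vanish. The Poincar\'e representation $U$ extends to dilations $D(\lambda)$ which fix $\Omega$, and $D(\lambda)\phi(x)D(\lambda)^*=\lambda^{d_\phi}\phi(\lambda x)$ with $d_\phi\in\RR$.
\end{itemize}

The letter $\phi$ also denotes a real component of a field. The distribution $\phi(x)\Omega$ extends holomorphically to the tube $M+iV$. For an open region $R$, let $H(R)$ be the closed real span of $\Omega$ and the vectors $\phi(f)\Omega$ with $f\in C_c^\infty(R,\RR)$.

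\begin{itemize}
\item[(A2)] \textbf{State-field correspondence.} There is a local net $O\mapsto\cA(O)$ of von Neumann algebras on double cones, covariant under $U$ and the dilations, with $\overline{\cA(O)_\sa\Omega}=H(O)$. Moreover $B\Omega\in H(O)$ for every Hermitian polynomial $B$ in fields smeared in $O$.
\end{itemize}

The last condition is a Hilbert space form of the operator product expansion. For a general region, $\cA(R)$ is generated by the double cones with closure in $R$. Light cones, wedges and cut cones are increasing unions of double cones, so (A2) holds for them too. All $H(R)$ are cyclic by the Reeh--Schlieder theorem.

By \cite{BW76}, $\Delta_{W_b}^{it}$ implements the boost $(u-b,v)\mapsto(e^{2\pi t}(u-b),e^{-2\pi t}v)$. Hence Theorem \ref{thm:hsm} applies, with the upper signs, to $\cA(C(-1,0))\subset\cA(W_0)$. Let $E$ be the generator of this inclusion.

\begin{itemize}
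\item[(A3)] \textbf{Stress tensor and null cuts.} Cut cones satisfy $\cA(C)'=\cA(C')$. There is a symmetric conserved $T_{\mu\nu}\in\cF$ of dimension $3$ such that
\begin{equation}\label{eq:flux}
 \la\psi_1,E\psi_2\ra=\int dy\,y^2\int dv\,\la\psi_1,T_{vv}(u=0,v,y)\psi_2\ra
\end{equation}
for all vectors $\psi_j=\phi_j(z_j)\Omega$ with $z_j\in M+iV$.
\end{itemize}

This is the parabolic case of the usual formula for modular Hamiltonians of null cuts \cite{FLPW16,CTT17}, which makes no reference to scale or conformal symmetry. For free scalar fields of any mass, duality for null cuts and a fibrewise form of this formula are proved in \cite{MTW22}. We take (A3) as an axiom. Nothing is assumed about the trace of $T$.

\subsection{The light cone condition}

Timelike commutation relations such as \eqref{eq:twist} are familiar in conformal theories \cite{SS74}.

\begin{proposition}\label{prop:cone}
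The rule \eqref{eq:rule} holds if and only if $H(V)$ is standard with modular group \eqref{eq:cone}. In that case, for a field polynomial $B$ smeared in a compact subset of $\mp V$,
\begin{equation}\label{eq:twist}
 \la\Omega,B\phi(x)\Omega\ra=e^{\pm2\pi id_\phi}\la\Omega,\phi(x)B\Omega\ra,\qquad x\in\pm V.
\end{equation}
\end{proposition}
\begin{proof}
By covariance and locality, at spacelike $x$ the two-point function has the form
\[
 W_{12}(x)=P_+(x)(-x^2)^{-\gamma_+}+P_-(x)(-x^2)^{-\gamma_-},
\]
with real homogeneous polynomials $P_\pm$ of even and odd degree, and $\gamma_+-\gamma_-\in\frac12+\ZZ$. Rule \eqref{eq:rule} says that $\gamma_\pm\in d_1+\ZZ$ whenever $P_\pm\ne0$. By analytic continuation, it is equivalent to either of the two statements
\begin{equation}\label{eq:real}
 e^{\pm i\pi d_1}W_{12}(x)\in\RR\quad\text{for }x\in\pm V .
\end{equation}

Define $\delta>0$ by $\delta^{it}=D(e^{-2\pi t})$. For $f\in C_c^\infty(V)$ and $0\le\beta\le\frac12$, analyticity in the tube gives
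\begin{equation}\label{eq:rot}
 \delta^{\beta}\phi(f)\Omega=e^{2\pi i\beta d_\phi}\int f(x)\,\phi(e^{2\pi i\beta}x)\Omega\,dx .
\end{equation}
So \eqref{eq:real} with the lower sign says that $\la\delta^{1/2}\psi,\psi'\ra$ is real for all the generators $\psi,\psi'$ of $H(V)$. This is true if $\delta=\Delta_V$.

Conversely, assume it. The generators span a core for $\delta^{1/4}$, since their span is dense and dilation invariant. The vectors $\delta^{1/4}\psi$ are therefore total, and they have real scalar products. The conjugation $J$ which fixes them commutes with $\delta^{it}$, and $J\delta^{1/2}\psi=\psi$. Thus $H(V)$ is a cyclic, $\delta^{it}$-invariant subspace of the standard subspace $\ker(J\delta^{1/2}-1)$, whose modular operator is $\delta$. The two subspaces coincide.

Finally, \eqref{eq:real} and continuity show that $e^{\pm i\pi d_\phi}\la\phi(x)\Omega,\Psi\ra$ is real for $x\in\pm V$ and $\Psi\in H(\mp V)$. By (A2) we may take $\Psi=B\Omega$ with $B$ Hermitian. This gives \eqref{eq:twist}.
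\end{proof}

\emph{From here until Theorem \ref{thm:main} we assume these equivalent conditions.}

\section{Three-point functions and conformal infinity}\label{sec:three}

\subsection{The form of three-point functions}

\begin{proposition}\label{prop:three}
Let $\phi_1,\phi_2,\phi_3\in\cF$ have dimensions $d_1,d_2,d_3$, and put $q_{ij}=-(x_i-x_j)^2$. There are an integer $N$ and tensor-valued polynomials $P_\pm$ such that the analytic three-point function is
\begin{equation}\label{eq:three}
 \Big(P_++\sqrt{q_{12}q_{13}q_{23}}\,P_-\Big)\prod_{i<j}q_{ij}^{(d_k-d_i-d_j)/2-N},\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Points in a plane.} Wightman distributions can be restricted to the timelike plane $y=0$ \cite{Bor64}. Choose real components of definite weight under the boosts of this plane, and write $u_{ij}=u_i-u_j$. The restricted function $W_{123}$ is holomorphic when $u_{21},u_{32},v_{21},v_{32}$ lie in the upper half-plane. By scale and boost covariance it is separately homogeneous in the $u$'s and in the $v$'s. The degrees $-h$ and $-h'$ satisfy
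\[
 h+h'=d_1+d_2+d_3,\qquad m:=h-h'\in\ZZ .
\]
The other orderings of the fields have the analogous properties.

Smear in the $v$'s with a test function supported in $v_1<v_2<v_3$. The result is
\[
 u_{21}^{-h}f(\zeta),\qquad \zeta=u_{32}/u_{21},
\]
with $f$ holomorphic on $\CC\setminus(-\infty,0]$ and of tempered growth at the cut and at infinity.

Using translations and homogeneity, fix $u_2=0$ and $u_3=1$. Then $W_{123}$ is holomorphic for $\operatorname{Im}u_1<0$, and $W_{231}$ is holomorphic for $\operatorname{Im}u_1>0$. For $u_1>1$ the point $x_1$ is spacelike to $x_2$ and $x_3$, so the boundary values agree. For $u_1<0$ it is in the past of both, and \eqref{eq:twist} gives $W_{123}=e^{2\pi id_1}W_{231}$. After multiplication by the principal power $u_1^{d_1}$, the two functions therefore join to a holomorphic function on $\CC\setminus[0,1]$. Since $\zeta=-1/u_1$, the function $\zeta^{h-d_1}f(\zeta)$ has no jump across $(-1,0)$.

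Next fix $u_1=0$ and $u_2=1$, so that $\zeta=u_3-1$, and compare $W_{123}$ with $W_{312}$. They agree for $u_3<0$, while $W_{123}=e^{2\pi id_3}W_{312}$ for $u_3>1$. In the same way, $(1+\zeta)^{d_3}f(\zeta)$ has no jump across $(-\infty,-1)$. Consequently
\[
 \zeta^{h-d_1}(1+\zeta)^{d_1+d_3-h}f(\zeta)
\]
is holomorphic on $\CC\setminus\{0,-1\}$. By temperedness it has at most poles at $0,-1,\infty$, of orders bounded independently of the test function. So the smeared $W_{123}$ lies in a fixed finite-dimensional space $\mathcal E$ of functions of the form
\[
 u_{32}^{d_1-h}\,u_{31}^{d_2-h}\,u_{21}^{d_3-h}\times(\text{Laurent polynomial in }u_{21},u_{31},u_{32}).
\]

Apply to $W_{123}$ a finite combination of evaluations in the $u$'s which annihilates $\mathcal E$. We get a holomorphic function of the $v$'s whose boundary value vanishes on an open set, so it is zero. Hence $W_{123}\in\mathcal E$ for all fixed complex $v$'s. Exchanging $u$ and $v$, we find $W_{123}\in\mathcal E\otimes\mathcal E'$, where $\mathcal E'$ is the analogous space for $h'$. This proves \eqref{eq:three} on the plane. Components with even $m$ contribute to $P_+$, and those with odd $m$ to $P_-$.

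\emph{General points.} Pass to the Schwinger function $S$, which is real analytic at distinct points and $\mathrm{SO}(3)$-covariant. Let $S_\pm$ be its even and odd parts under $x_j\mapsto-x_j$. On the plane this map is a rotation by $\pi$, so $S_\pm$ collect the components with even and odd $m$. Divide $S_\pm$ by the corresponding factor in \eqref{eq:three}. The quotient $R(a,b)$, where $a=x_2-x_1$ and $b=x_3-x_1$, is covariant and is polynomial for $a,b$ in a fixed plane. We must show that it is a polynomial.

Put $c=a\times b$ and rotate the frame $a/|a|$, $(c\times a)/(|c||a|)$, $c/|c|$ to standard position. This shows that $R\in\CC[a,b,|a|^{-1},|c|^{-1}]$. Near three distinct collinear points, $R$ and $|a|$ are analytic. On the other hand $|c|$ is not meromorphic there, because the lowest order term of $c^2$ is a quadratic form of rank two. So odd powers of $|c|$ do not occur. The same holds with $b$ in place of $a$. As $1,|a|,|b|$ are linearly independent over the rational functions, $R$ is rational and its denominator is a power of $c^2$. The polynomial $c^2$ is irreducible, and $R$ is analytic near one of its zeros. Thus $R$ is a polynomial.
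\end{proof}

\subsection{Decay of the stress tensor}

Let $z_0=(i,0,0)$. Fix two field components, and put
\[
 \psi_j=\phi_j(z_0)\Omega,\qquad t_{\mu\nu}(x)=\la\psi_1,T_{\mu\nu}(x)\psi_2\ra,\qquad\theta=t^\mu{}_\mu .
\]
Since $T$ has dimension $3$, Proposition \ref{prop:three} shows that $t$ is a sum of two terms
\begin{equation}\label{eq:tform}
 P_{\mu\nu}(x)\,q_1^{-\alpha}q_2^{-\beta},\qquad \alpha+\beta\in\ZZ,
\end{equation}
where $P$ is a polynomial, $q_1=-(x+z_0)^2=2e^{-i\tau}/\omega$ and $q_2=-(x-z_0)^2=2e^{i\tau}/\omega$. Hence $t$ is an integer power of $\omega$ times an analytic tensor on the cylinder.

Near null infinity we write $x=(w+r,r\cos\vartheta,r\sin\vartheta)$ and use the frame $\partial_w$, $\partial_r$, $e=r^{-1}\partial_\vartheta$. The limits $r\to\pm\infty$ give $\scri^\pm$, where $(w,1/r,\vartheta)$ are analytic coordinates.

\begin{lemma}\label{lem:decay}
In \eqref{eq:tform} we have $\deg P\le2(\alpha+\beta)-4$. At $\scri^\pm$,
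\begin{equation}\label{eq:decay}
 t_{ww}=O(r^{-1}),\qquad t_{we},\,t_{wr},\,t_{ee}=O(r^{-2}),\qquad t_{re},\,t_{rr}=O(r^{-3}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Gamma(s)$ implement the map $(u,v,y)\mapsto(u,e^{2s}v,e^sy)$, which is a boost composed with a dilation. For $u,v$ in the upper half-plane,
\[
 T_{ab}(u,e^{2s}v,0)\Omega=e^{-ks}\,\Gamma(s)T_{ab}(u,v,0)\Omega ,
\]
where $k=1,2,3,3,4,5$ for $ab=uu,uy,uv,yy,vy,vv$. The operators $\Gamma(s)$ rescale the generator of $v$-translations, whose kernel is $\CC\Omega$. So they tend weakly to zero on $\Omega^\perp$ as $s\to\infty$. For $(x_1,x_2)$ in a complex open set, $\phi_2(\bar x_2)\phi_1(\bar x_1)\Omega$ is a vector of $\cH$. It follows that
\[
 \la\Omega,\phi_1(x_1)\phi_2(x_2)T_{ab}(u,v,0)\Omega\ra=o(|v|^{-k/2}),\qquad v\to i\infty .
\]

Each of the two terms of \eqref{eq:three} expands in integer powers of $1/v$. The coefficients are rational in $(u,x_1,x_2)$, up to one common prefactor for each term. The ratio of the two prefactors is not rational, as it contains $\sqrt{q_{12}}$. So the coefficients of $v^{-j}$ with $j\le k/2$ vanish identically in each term. These are algebraic identities, valid on every branch and hence for $t$. They give \eqref{eq:decay} at $\vartheta=0$, and rotations give all $\vartheta$.

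With $D(\lambda)$ in place of $\Gamma(s)$, the same argument gives the bound $o(\lambda^{-3})$ along $\lambda x$. This proves the bound on $\deg P$.
\end{proof}

\subsection{Extension to conformal infinity}

For a function $\ell$ let $\cI\ell=\frac12(\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu)\ell$, where $\eta$ is the Minkowski metric. This tensor is conserved and has trace $\Box\ell$.

\begin{proposition}\label{prop:extend}
There is a function $\ell$, with $\ell/\omega$ smooth on $\overline M$, such that $t'=t-\cI\ell$ has the following properties. The covariant tensor $t'/\omega$ is smooth on $\overline M$. The trace $\theta'$ of $t'$ vanishes near the vertices and is $O(r^{-4})$ at $\scri^\pm$.
\end{proposition}
\begin{proof}
\emph{Step 1: conservation at null infinity.} The metric is $dw^2+2\,dw\,dr-r^2d\vartheta^2$. For a symmetric tensor $\sigma$ the trace is $\operatorname{tr}\sigma=2\sigma_{wr}-\sigma_{rr}-\sigma_{ee}$, and conservation reads
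\begin{align*}
 \partial_w\sigma_{wr}+r^{-1}\partial_r\big(r(\sigma_{ww}-\sigma_{wr})\big)&=r^{-1}\partial_\vartheta\sigma_{we},\\
 \partial_w\sigma_{re}+r^{-2}\partial_r\big(r^2(\sigma_{we}-\sigma_{re})\big)&=r^{-1}\partial_\vartheta\sigma_{ee},\\
 \partial_w\sigma_{rr}+r^{-1}\partial_r\big(r(\sigma_{wr}-\sigma_{rr})\big)&=r^{-1}(\partial_\vartheta\sigma_{re}-\sigma_{ee}).
\end{align*}
Suppose that $\sigma$ is conserved, is smooth in $1/r$ and satisfies \eqref{eq:decay}. Denote the coefficient of $r^{-k}$ by a superscript $(k)$. Then
\begin{equation}\label{eq:coeff}
\begin{gathered}
 \partial_w\sigma^{(2)}_{wr}=0,\qquad
 \partial_w\sigma^{(3)}_{re}=\partial_\vartheta\sigma^{(2)}_{ee},\qquad
 \partial_w\sigma^{(3)}_{rr}=\sigma^{(2)}_{wr}-\sigma^{(2)}_{ee},\\
 (\operatorname{tr}\sigma)^{(2)}=2\sigma^{(2)}_{wr}-\sigma^{(2)}_{ee},\qquad
 (\operatorname{tr}\sigma)^{(3)}=\partial_w\sigma^{(4)}_{rr}+\sigma^{(3)}_{rr}-\partial_\vartheta\sigma^{(3)}_{re}.
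\end{gathered}
\end{equation}
In the coordinates $(w,1/r,\vartheta)$ the components of $r\sigma$ are, up to sign, $r\sigma_{ww}$, $r^2\sigma_{we}$, $r^3\sigma_{wr}$, $r^3\sigma_{ee}$, $r^4\sigma_{re}$ and $r^5\sigma_{rr}$. So $\sigma/\omega$ is smooth at $\scri^\pm$ exactly when
\begin{equation}\label{eq:five}
 \sigma^{(2)}_{wr}=\sigma^{(2)}_{ee}=\sigma^{(3)}_{re}=\sigma^{(3)}_{rr}=\sigma^{(4)}_{rr}=0 .
\end{equation}
If $\ell/\omega$ is smooth, direct differentiation shows that $\cI\ell$ satisfies \eqref{eq:decay}, and that
\begin{equation}\label{eq:Irr}
 (\cI\ell)_{rr}=-\tfrac12\partial_r^2\ell=-\ell^{(1)}r^{-3}-3\ell^{(2)}r^{-4}+O(r^{-5}).
\end{equation}

\emph{Step 2: the vertices.} Near a vertex, $\theta$ is meromorphic in $X$ with poles only on the irreducible cone $X^2=0$. By \eqref{eq:decay}, $\theta/(X^2)^2$ is analytic. The Kelvin transformation gives
\[
 \Box_x(X^2\hat\ell)=(X^2)^2\,\big(X^2\Box_X+2X\cdot\partial_X+2\big)\hat\ell .
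\]
The operator in parentheses preserves the degree of homogeneous polynomials. Make the metric Euclidean by a complex linear change of $X$, and use the Fischer scalar product, for which $\partial_j$ is adjoint to $X_j$. The operator is then bounded below by $2$. Inverting it degree by degree therefore preserves convergence of power series. We obtain a local solution $\ell=X^2\hat\ell$ of $\Box\ell=\theta$, with $\hat\ell$ analytic.

The tensor $\sigma=t-\cI\ell$ is traceless and conserved, and it satisfies \eqref{eq:decay}. We claim that it satisfies \eqref{eq:five}. By Lemma \ref{lem:decay}, it has a convergent expansion $\sum_{j\ge4}\sigma_j$. Here the Cartesian components of $\sigma_j$ are homogeneous of degree $-j$ in $x$, and are polynomials divided by powers of $x^2$. The coefficient of $r^{-k}$ in $\sigma_j$ is proportional to $w^{k-j}$. In particular each $\sigma_j$ satisfies \eqref{eq:decay}. Moreover, a coefficient of $r^{-2}$ or $r^{-3}$ in $\sigma$ which is independent of $w$ must vanish. By \eqref{eq:coeff}, the first four quantities in \eqref{eq:five} thus vanish in turn. It follows that $\sigma^{(4)}_{rr}$ is independent of $w$, so it comes from $\sigma_4$ alone.

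We show that $\sigma_4=0$. As its components are $O(r^{-1})$, we have $\sigma_4=P/(x^2)^3$ with $P$ quadratic. By \eqref{eq:decay}, at the null vector $n=(1,\cos\vartheta,\sin\vartheta)$ we have $P_{\mu\nu}(n)=c(\vartheta)n_\mu n_\nu$. Then $c(\vartheta)e^{\pm2i\vartheta}$ are trigonometric polynomials of degree at most two, so $c$ is constant. Hence
\[
 P_{\mu\nu}=c\,x_\mu x_\nu+x^2b_{\mu\nu}
\]
with a constant tensor $b$. The bound on the $rr$ component forces $b(n,n)=0$ for all $\vartheta$, that is, $b=b_0\eta$. Tracelessness gives $c+3b_0=0$, and conservation gives $c+2b_0=0$. So $\sigma_4=0$, which proves the claim. The meromorphic tensor $\sigma/\omega$ now has no pole on $X^2=0$, and is therefore analytic at the vertex.

\emph{Step 3: gluing.} Along $\scri^\pm$ put $\ell_\infty=-t^{(3)}_{rr}r^{-1}-\frac13t^{(4)}_{rr}r^{-2}$. By \eqref{eq:Irr} and Step 2, the solutions near the vertices agree with $\ell_\infty$ up to $O(r^{-3})$. A partition of unity gives a global $\ell$ which equals these solutions near the vertices and equals $\ell_\infty+O(r^{-3})$ at $\scri^\pm$.

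For $\sigma=t-\cI\ell$ we then have $\sigma^{(3)}_{rr}=\sigma^{(4)}_{rr}=0$ everywhere. By \eqref{eq:coeff}, $\sigma^{(2)}_{wr}$ is constant in $w$. It vanishes near the vertices, hence everywhere. The third identity in \eqref{eq:coeff} gives $\sigma^{(2)}_{ee}=0$. The second then shows that $\sigma^{(3)}_{re}$ is constant in $w$, so it vanishes as well. Thus \eqref{eq:five} holds, and the last two identities give $\operatorname{tr}\sigma=O(r^{-4})$.
\end{proof}

\section{Modular operators of cut cones}\label{sec:cut}

\subsection{A M\"obius group for each null direction}

For $n=\partial_v$, let $\mathfrak g_n$ be the Lie algebra spanned by
\[
 \partial_u,\ \ 2u\partial_u+y\partial_y,\ \ \xi;\qquad 2v\partial_v+y\partial_y;\qquad u\partial_y+2y\partial_v,\ \ \partial_y,\ \ \partial_v .
\]
The first three fields span $\mathfrak{sl}(2,\RR)$, acting on $u$ by M\"obius transformations. The fourth commutes with them and generates $\Gamma$. The last three span a Heisenberg ideal. All of them except $\xi$ are affine, and so are already represented by $U$. Let $G_n$ be the corresponding simply connected group.

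\begin{proposition}\label{prop:mob}
The representation of the affine part of $\mathfrak g_n$ extends to a unitary representation $\pi$ of $G_n$ with $\pi(\exp s\xi)=e^{isE}$. The operator $E$ is also the generator of $\cA(C(0,1))\subset\cA(V)$. For given $a<b$ and $g\in\SLt$ near the identity,
\begin{equation}\label{eq:loccov}
 \pi(g)H(C(a,b))=H(C(ga,gb)).
\end{equation}
\end{proposition}
\begin{proof}
The group $\Gamma$ preserves the algebras of $V$, $W_b$ and $C(a,b)$, so it commutes with their modular groups. Consider
\[
 \Delta_V^{it}\,\Gamma(\pi t),\qquad\Delta_{C(0,1)}^{it}\Gamma(\pi t),\qquad\Delta_{W_1}^{it}\Gamma(\pi t).
\]
By \eqref{eq:cone} and the Bisognano--Wichmann theorem, the first and third groups implement the affine flows in $\SLt$ corresponding to $\lambda_{(0,\infty)}$ and $\lambda_{(-\infty,1)}$. Theorem \ref{thm:hsm} applies to $\cA(C(0,1))\subset\cA(V)$ with the lower signs, and to $\cA(C(0,1))\subset\cA(W_1)$ with the upper signs. It gives the remaining two sets of commutation relations. The factors $\Gamma(\pi t)$ do not affect these relations, because the relations preserve the sum of the parameters.

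Lemma \ref{lem:glw} now defines $\pi$ on $\SLt$. By affine covariance, $\pi(\lambda_{(a,b)}(t))=\Delta_{C(a,b)}^{it}\Gamma(\pi t)$ for all $a<b$. An element near the identity is an affine element times some $\lambda_{(a,b)}(t)$, which proves \eqref{eq:loccov}. The flow $\exp s\xi:u\mapsto u/(1-su)$ maps $(-\infty,0)$ to $(-1,0)$ at $s=1$, and $(0,\infty)$ to $(0,1)$ at $s=-1$. So its generator is the generator of both inclusions in question.

It remains to treat the Heisenberg group. It is generated by the flows $N_a$ of the fields $(u-a)\partial_y+2y\partial_v$, with $a$ near $0$. The flow $N_0$ preserves $V$ and $C(0,1)$, so $U(N_0(s))$ commutes with $E$. Every $g\in\SLt$ near the identity is an affine element times some $\exp s'\xi$. Therefore
\[
 \pi(g)U(N_0(s))\pi(g)^*=U(gN_0(s)g^{-1}).
\]
Replacing $g$ by its product with a small $u$-translation gives the same identity for $N_a$. Hence it holds on the whole Heisenberg group, and for all $g$.
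\end{proof}

For a Lorentz transformation $\Lambda$ and $n=\Lambda\partial_v$, define
\[
 K_n=U(\Lambda)EU(\Lambda)^* ,
\]
and define $G_n$ by conjugation as well. By Proposition \ref{prop:mob}, $K_n$ depends only on $n$, and $K_{\lambda n}=\lambda K_n$.

\subsection{Analytic vectors}

The operators $K_n$ need not preserve the span of the field vectors, so we introduce a larger class. A \textbf{local multiplet} is a finite family $\Phi$ of tempered distributions with values in $\Omega^\perp$ such that:
\begin{itemize}
\item $\Phi$ transforms under $U$ and the dilations as $\phi(x)\Omega$ does, for some real finite-dimensional Lorentz representation and some real dimension $d$;
\item $\Phi(f)\in H(C)$ for every cut cone $C$ and every $f\in C_c^\infty(C,\RR)$.
\end{itemize}
The families $\phi(\cdot)\Omega$ are local multiplets, and so are derivatives of local multiplets. Each $\Phi$ is holomorphic in the tube and satisfies \eqref{eq:rot}. Write $D(\lambda)=\lambda^{i\mathsf D}$, and let $P_0\geq 0$ be the energy. Differentiating the scaling law gives
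\begin{equation}\label{eq:eigen}
 (P_0+i\mathsf D)\Phi(z_0)=d\,\Phi(z_0).
\end{equation}
Taking the real part of the scalar product with $\Phi(z_0)$, we see that $\Phi=0$ if $d<0$.

\begin{lemma}\label{lem:analytic}
For a local multiplet $\Phi$ and $z\in M+iV$, the vector $\Phi(z)$ is analytic for $K_n$ and smooth for $G_n$. The function $K_n\Phi(z)$ is holomorphic.
\end{lemma}
\begin{proof}
We may take $K_n=E$. Let $f$ be real and supported in a fixed compact subset of $V$. This set lies in $C(0,1/s)$ for some $s>0$. So $\Phi(f)=e^{-isE}\Psi$ with $\Psi\in H(V)$, and
\[
 \Delta_V^{it}\Phi(f)=\exp(-ise^{2\pi t}E)\,\Delta_V^{it}\Psi .
\]
Continuing to $t=-i/4$, as in \cite{BDL07}, gives $\Delta_V^{1/4}\Phi(f)=e^{-sE}\Delta_V^{1/4}\Psi$. Let $\Pi_k$ be the spectral projection of $E$ for $[k,\infty)$. By \eqref{eq:rot} and temperedness,
\[
 \Big\|\Pi_k\int f(x)\Phi(ix)\,dx\Big\|\le e^{-sk}\|\Phi(f)\|\le c\,e^{-sk}\|f\|_{C^N}.
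\]
Take for $f$ an approximate delta function of width $\varepsilon$. Since $\Phi(ix)$ is smooth,
\[
 \|\Pi_k\Phi(ix)\|\le c'\big(\varepsilon+e^{-sk}\varepsilon^{-N-3}\big).
\]
The choice $\varepsilon=e^{-sk/(N+4)}$ gives exponential decay in $k$, locally uniformly on $iV$. The functions $\Pi_k\Phi$ are holomorphic and locally uniformly bounded. Along each complex line $ix+\zeta a$ with $a$ real, the two-constants theorem carries the exponential decay from imaginary $\zeta$ to real $\zeta$. So it holds locally uniformly in the whole tube. This proves the statements about $E$.

The vector $\Phi(z)$ is also analytic for the affine generators, because its orbit is real analytic. Smoothness for $G_n$ follows from \cite{Goo69}.
\end{proof}

\subsection{Linearity in the null direction}

\begin{theorem}\label{thm:linear}
If $\sum_jc_jn_j=0$ for future null vectors $n_j$ and real numbers $c_j$, then $\sum_jc_jK_{n_j}=0$ on the common domain of the operators $K_{n_j}$.
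\end{theorem}
\begin{proof}
Take $\psi_1,\psi_2,t,t'$ as in Section \ref{sec:three}. For a conformal vector field $\kappa$, consider the current $j_\mu=t'_{\mu\nu}\kappa^\nu$. Its divergence is $\frac13(\partial\cdot\kappa)\theta'$. Its dual two-form is the Hodge dual of $(t'/\omega)(\kappa,\cdot)$ in the metric $\omega^2\eta$ of the cylinder. By Proposition \ref{prop:extend}, this form is smooth on $\overline M$, and $(1+|x|)\theta'$ is integrable over $M$. Hence
\[
 Q(\kappa)=\int_{x^0=0}j_0\,d^2x+\frac13\int_{x^0>0}(\partial\cdot\kappa)\,\theta'\,d^3x
\]
is a well-defined linear functional on the conformal Lie algebra.

Let $\xi^c$ be the translate of $\xi$ by $c\,\partial_u$. It is polynomial in $c$, its divergence is $3(u-c)$, and it equals $y^2\partial_v$ on the plane $u=c$. Apply Stokes' theorem to the closures in $\overline M$ of $\{u>c\}$ and $\{x^0>0\}$. Up to null sets, the boundary of each consists of its plane and all of $\scri^+$. Subtracting the two identities gives
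\begin{equation}\label{eq:stokes}
 \int_{u=c}y^2\,t'_{vv}\,dv\,dy=Q(\xi^c)-\int_{u>c}(u-c)\,\theta'\,d^3x .
\end{equation}
The difference $t_{vv}-t'_{vv}=-\frac12\partial_v^2\ell$ has integral zero on each light ray of the plane. By (A3), the left side of \eqref{eq:stokes} is therefore $\la\psi_1,U(c\partial_u)EU(c\partial_u)^*\psi_2\ra$. This is a polynomial in $c$, by Proposition \ref{prop:mob} and Lemma \ref{lem:analytic}. So the last integral in \eqref{eq:stokes} is a polynomial in $c$. It tends to zero as $c\to+\infty$, and hence vanishes identically.

At $c=0$ we get $\la\psi_1,E\psi_2\ra=Q(\xi)$. The same argument in rotated coordinates, with the same $t'$, gives
\[
 \la\psi_1,K_n\psi_2\ra=Q(\xi_n)
\]
for all $n$. The right side is linear in $n$. The vectors $\phi(z_0)\Omega$ are total in $\Omega^\perp$, by (A2) and Taylor expansion, and $K_n\Omega=0$. Thus the symmetric operator $\sum_jc_jK_{n_j}$ vanishes on a dense subspace, and hence on its whole domain.
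\end{proof}

\section{Conformal covariance}\label{sec:conf}

\subsection{The representation of the conformal group}

Let $\cD$ be spanned by $\Omega$ and the vectors $\Phi(z)$, for all local multiplets $\Phi$ and all $z\in M+iV$. By Theorem \ref{thm:linear}, $n\mapsto K_n|_\cD$ extends to a linear map $b\mapsto K_b$ on $\RR^{1+2}$.

For an affine conformal vector field $\kappa$, write $U(\exp s\kappa)=e^{isK(\kappa)}$. Covariance of a multiplet means that $iK(\kappa)\Phi=\cL_\kappa\Phi$, where
\[
 \cL_\kappa=\kappa(z)\cdot\partial+\rho(d\kappa(z))
\]
and $\rho$ describes the action of infinitesimal Lorentz transformations and dilations on the components. The same formula defines $\cL_\kappa$ for every conformal vector field.

\begin{lemma}\label{lem:lower}
If $\Phi$ is a local multiplet of dimension $d$, then the family
\begin{equation}\label{eq:lower}
 \Phi^-_b=iK_b\Phi-\cL_{\xi_b}\Phi
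\end{equation}
is a local multiplet of dimension $d-1$, with the additional vector index $b$.
\end{lemma}
\begin{proof}
A translate of $\xi_n$ differs from $\xi_n$ by an affine element of $\mathfrak g_n$. For such an element the two terms in \eqref{eq:lower} cancel. By Proposition \ref{prop:mob}, it follows that $\Phi^-_n(z+a)=U(a)\Phi^-_n(z)$. The laws under Lorentz transformations and dilations follow from those of $K_n$. By linearity, all these laws hold for $\Phi^-_b$. The function $\Phi^-$ is holomorphic, and covariance bounds its norm by powers of $|\operatorname{Im}z|$ and $1/(\operatorname{Im}z)^2$. So it has tempered boundary values. As $K_n$ is closed, \eqref{eq:lower} with $b=n$ holds for the vectors $\Phi(f)$ too.

Let $f\in C_c^\infty(C,\RR)$, where $C$ has direction $n$. By \eqref{eq:loccov} and translation covariance, $e^{isK_n}\Phi(f)\in H(C)$ for small $s$, once $C$ is placed with its tip at the origin. Differentiating gives $\Phi^-_n(f)\in H(C)$.

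Now let $C=V\cap\{n_0\cdot x<1\}$ and $f\in C_c^\infty(C,\RR)$. Let $B=B^*$ lie in the algebra generated by finitely many double cones with closures in $C'$. By \eqref{eq:compl}, for null $n$ near $n_0$ the cut cone $V\cap\{n\cdot x<1\}$ still contains the support of $f$, and it is still spacelike to these double cones. Hence $\operatorname{Im}\la B\Omega,\Phi^-_n(f)\ra=0$. Such vectors $n$ span $\RR^{1+2}$, so the same is true for every $\Phi^-_b(f)$. By the duality in (A3), the vectors $B\Omega$ are dense in $H(C)'$. Thus $\Phi^-_b(f)\in H(C)$.
\end{proof}

\begin{proposition}\label{prop:rep}
$U$ extends to a unitary representation of $G$ which fixes $\Omega$, and $U(\exp s\xi_n)=e^{isK_n}$ for all future null $n$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lower}, $\cD$ is invariant under the operators $K_b$ and the affine generators. The conformal commutation relations of $K_b$ with translations and dilations follow from Proposition \ref{prop:mob} and linearity. Those with Lorentz generators follow from $U(\Lambda)K_bU(\Lambda)^*=K_{\Lambda b}$.

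It remains to show that $A=[K_b,K_{b'}]$ vanishes. By the Jacobi identity and the relations just found, $A$ commutes with $P_0$, and $[i\mathsf D,A]=-2A$. So \eqref{eq:eigen} gives
\[
 (P_0+i\mathsf D)A^k\Phi(z_0)=(d-2k)A^k\Phi(z_0).
\]
Since $P_0\ge0$, we get $A^k\Phi(z_0)=0$ for $2k>d$. The operator $A$ is skew-symmetric on an invariant domain, so this implies $A\Phi(z_0)=0$. Together with $\Omega$ these vectors are total, hence $A=0$.

Choose a basis of the conformal Lie algebra consisting of affine fields and three fields $\xi_n$. By Lemma \ref{lem:analytic}, $\cD$ consists of analytic vectors for each basis element. So the representation integrates \cite{FSSS72}. The affine generators and all $K_n$ are essentially self-adjoint on $\cD$, so their one-parameter groups are the given ones.
\end{proof}

\subsection{The conformal net}

We can now prove the main result.

\begin{theorem}\label{thm:main}
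For a theory in three spacetime dimensions satisfying \textup{(A1)--(A3)}, the following are equivalent.
\begin{enumerate}[(i)]
\item The two-point functions satisfy \eqref{eq:rule}.
\item $\Omega$ is separating for $\cA(V)$, and $\Delta_V^{it}=D(e^{-2\pi t})$.
\item The representation of the Poincar\'e group and the dilations extends to a unitary representation of $G$ fixing $\Omega$. There is a local, $G$-covariant net $\cB$ on the diamonds of $\RR\times S^2$, acting on $\cH$, with $\cA(O)\subset\cB(O)$ for all double cones and $\cA(W)=\cB(W)$ for all wedges.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is Proposition \ref{prop:cone}. If (iii) holds, then $D(e^{-2\pi t})$ is the modular group of $\cB(V)$ by \cite{BGL93}. The subspace $H(V)\subset\overline{\cB(V)_\sa\Omega}$ is cyclic and invariant under this group, so the two subspaces coincide. This gives (ii).

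Assume (ii), and use Proposition \ref{prop:rep} to define
\[
 \cB(gV)=U(g)\cA(V)U(g)^*,\qquad g\in G .
\]
The stabilizer of $V$ is generated by Lorentz transformations and dilations. So $\cB$ is well defined, and it is covariant. By Proposition \ref{prop:mob},
\[
 e^{-iE}\cA(V)e^{iE}=\cA(C(0,1)),\qquad e^{iE}\cA(W_0)e^{-iE}=\cA(C(-1,0)).
\]
Hence $\cB$ agrees with $\cA$ on cut cones and on wedges.

Every diamond contained in $V$ has the form $a+\exp(-\xi_b)V$ with $a,b\in\overline V$. The vector $b$ is a sum of future null vectors. Each $e^{-iK_n}$, and also $U(a)$, conjugates $\cA(V)$ into itself. This proves isotony. Locality for a diamond and its causal complement follows by covariance from locality for opposite wedges, and isotony gives it in general.

Finally, let $O=\exp(-\xi_b)V$ with $b\in V$. Every double cone is a translate of such a region. Given a local multiplet, let $\vec\Phi$ be the column of all multiplets obtained from it by iterating \eqref{eq:lower}. This column is finite, because multiplets of negative dimension vanish. We have $iK_b\vec\Phi(f)=\vec\Phi(\mathsf Lf)$, where $\mathsf L$ is a real first order differential operator with principal part $-\xi_b\cdot\partial$.

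For real $f$ compactly supported in $O$, solve $\partial_sf_s=\mathsf Lf_s$ with $f_0=f$. The support of $f_s$ moves with the flow of $\xi_b$, so it stays in a compact subset of $V$ for $0\le s\le1$. The derivative of $e^{-isK_b}\vec\Phi(f_s)$ vanishes. Thus $e^{iK_b}\vec\Phi(f)=\vec\Phi(f_1)\in H(V)$, that is,
\begin{equation}\label{eq:inB}
 \Phi(f)\in\overline{\cB(O)_\sa\Omega}.
\end{equation}
In particular $H(O)\subset\overline{\cB(O)_\sa\Omega}$. Both $\cA(O)$ and $\cB(O)$ lie in the algebra of a large wedge. Lemma \ref{lem:incl} gives $\cA(O)\subset\cB(O)$.
\end{proof}

We close with the traditional form of the conclusion. Call a local multiplet \textbf{primary} if $\Phi^-=0$.

\begin{corollary}\label{cor:improve}
Under the equivalent conditions of Theorem \ref{thm:main}, we have $T\Omega=\widetilde T+\cI L$, where $L$ is a scalar local multiplet of dimension $1$ and $\widetilde T$ is a conserved traceless one. For every vector field $J\in\cF$ of dimension $2$, the multiplet $J\Omega$ is the sum of a conserved local multiplet and the gradient of a scalar one.
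\end{corollary}
\begin{proof}
Under derivatives and \eqref{eq:lower}, a multiplet generates a module of the conformal Lie algebra. It is graded by dimension, with finite-dimensional pieces, and the dimensions are bounded below. Evaluation at $z_0$ realizes it in a unitary positive energy representation. So it is a direct sum of irreducible modules generated by primaries. These obey the unitarity bounds \cite{Min98}: $d\ge\frac12$ for scalars and $d\ge s+1$ for spin $s\ge1$, with conservation when $d=s+1$.

A vector of dimension $2$ is therefore a conserved primary plus a gradient. The part of $T\Omega$ in each irreducible summand is symmetric, conserved and of dimension $3$. The possible symmetric tensors of this dimension are a primary of spin two, $\eta$ times a primary scalar, the symmetrized derivative of a conserved current, and second derivatives of a scalar $L$ of dimension $1$. The second and third are not conserved unless they vanish. The last is conserved only in the combination $\cI L$.
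\end{proof}

By \eqref{eq:inB}, the vectors $L(f)$ and $\widetilde T(f)$ with real $f$ supported in $O$ are created from $\Omega$ by closed symmetric operators affiliated with $\cB(O)$. We make no claim about a common invariant domain for these operators.

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item The extension from $\cA$ to $\cB$ is to be expected. The free Maxwell field in three dimensions is dual to the gradient of a massless scalar. It is not conformal by itself, but it embeds in the theory of the scalar \cite{ENR11}.

\item In Step 1 of Proposition \ref{prop:extend} we used that the directions transverse to a light ray form a line. In higher dimensions $\sigma^{(2)}_{ee}$ is replaced by a symmetric tensor on the celestial sphere, and a scalar improvement cannot remove its traceless part. In five or more dimensions the Maxwell field has a stress tensor and satisfies \eqref{eq:rule}, but it has no unitary conformal extension \cite{ENR11}.

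\item We have used neither a virial current nor a discrete spectrum of dimensions. On the other hand, we have assumed (A2) and (A3) and have not derived them from local Ward identities.

\item The main question left open is whether (A1)--(A3), perhaps with a virial current, imply \eqref{eq:rule}. The stress tensor has to enter such a proof, because two partially correlated generalized free fields of generic dimensions violate the rule. By Theorem \ref{thm:main}, in this framework any failure of conformal invariance in three dimensions already appears in a two-point function.
\end{itemize}

{\small
\begin{thebibliography}{MPRVY19}

\bibitem[AZ05]{AZ05} H.~Araki and L.~Zsid\'o, Extension of the structure theorem of Borchers and its application to half-sided modular inclusions, \emph{Rev. Math. Phys.} 17 (2005), 491--543.

\bibitem[BW76]{BW76} J.~Bisognano and E.~Wichmann, On the duality condition for quantum fields, \emph{J. Math. Phys.} 17 (1976), 303--321.

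\bibitem[Bor64]{Bor64} H.-J.~Borchers, Field operators as $C^\infty$ functions in spacelike directions, \emph{Nuovo Cimento} 33 (1964), 1600--1613.

\bibitem[BGL93]{BGL93} R.~Brunetti, D.~Guido and R.~Longo, Modular structure and duality in conformal quantum field theory, \emph{Commun. Math. Phys.} 156 (1993), 201--219.

\bibitem[BDL07]{BDL07} D.~Buchholz, C.~D'Antoni and R.~Longo, Nuclearity and thermal states in conformal field theory, \emph{Commun. Math. Phys.} 270 (2007), 267--293.

\bibitem[CTT17]{CTT17} H.~Casini, E.~Test\'e and G.~Torroba, Modular Hamiltonians on the null plane and the Markov property of the vacuum state, \emph{J. Phys. A} 50 (2017), 364001.

\bibitem[DTW16]{DTW16} B.~Delamotte, M.~Tissier and N.~Wschebor, Scale invariance implies conformal invariance for the three-dimensional Ising model, \emph{Phys. Rev. E} 93 (2016), 012144.

\bibitem[DKST15]{DKST15} A.~Dymarsky, Z.~Komargodski, A.~Schwimmer and S.~Theisen, On scale and conformal invariance in four dimensions, \emph{JHEP} 10 (2015), 171.

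\bibitem[ENR11]{ENR11} S.~El-Showk, Y.~Nakayama and S.~Rychkov, What Maxwell theory in $d\ne4$ teaches us about scale and conformal invariance, \emph{Nucl. Phys. B} 848 (2011), 578--593.

\bibitem[FLPW16]{FLPW16} T.~Faulkner, R.~Leigh, O.~Parrikar and H.~Wang, Modular Hamiltonians for deformed half-spaces and the averaged null energy condition, \emph{JHEP} 09 (2016), 038.

\bibitem[FSSS72]{FSSS72} M.~Flato, J.~Simon, H.~Snellman and D.~Sternheimer, Simple facts about analytic vectors and integrability, \emph{Ann. Sci. \'Ecole Norm. Sup.} 5 (1972), 423--434.

\bibitem[Goo69]{Goo69} R.~Goodman, Analytic and entire vectors for representations of Lie groups, \emph{Trans. Amer. Math. Soc.} 143 (1969), 55--76.

\bibitem[GLW98]{GLW98} D.~Guido, R.~Longo and H.-W.~Wiesbrock, Extensions of conformal nets and superselection structures, \emph{Commun. Math. Phys.} 192 (1998), 217--244.

\bibitem[Lon08]{Lon08} R.~Longo, Real Hilbert subspaces, modular theory, $\mathrm{SL}(2,\RR)$ and CFT, in \emph{Von Neumann Algebras in Sibiu}, Theta, 2008, 33--91.

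\bibitem[LPR13]{LPR13} M.~Luty, J.~Polchinski and R.~Rattazzi, The $a$-theorem and the asymptotics of 4D quantum field theory, \emph{JHEP} 01 (2013), 152.

\bibitem[Max26]{Max26} \emph{Non-local modular Hamiltonian for a DI non CI model: The case of the Maxwell field in $d\neq4$}, arXiv:2612.09766.

\bibitem[MPRVY19]{MPRVY19} S.~Meneses, J.~Penedones, S.~Rychkov, J.~M.~Viana Parente Lopes and P.~Yvernay, A structural test for the conformal invariance of the critical 3d Ising model, \emph{JHEP} 04 (2019), 115.

\bibitem[Min98]{Min98} S.~Minwalla, Restrictions imposed by superconformal invariance on quantum field theories, \emph{Adv. Theor. Math. Phys.} 2 (1998), 783--851.

\bibitem[MN\'O26]{MNO26} V.~Morinelli, K.-H.~Neeb and G.~\'Olafsson, Orthogonal pairs of Euler elements II: Geometric Bisognano--Wichmann and spin--statistics theorems, arXiv:2603.26390.

\bibitem[MT19]{MT19} V.~Morinelli and Y.~Tanimoto, Scale and M\"obius covariance in two-dimensional Haag--Kastler net, \emph{Commun. Math. Phys.} 371 (2019), 619--650.

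\bibitem[MTW22]{MTW22} V.~Morinelli, Y.~Tanimoto and B.~Wegener, Modular operator for null plane algebras in free fields, \emph{Commun. Math. Phys.} 395 (2022), 331--363, arXiv:2107.00039.

\bibitem[Nak26]{Nak26} Y.~Nakayama, Lecture notes on OpenAI paper ``Scale and conformal symmetry in four-dimensional operational quantum field theory'', arXiv:2611.39283.

\bibitem[OAI26]{OAI26} OpenAI, Scale and conformal symmetry in four-dimensional operational quantum field theory, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[NT01]{NT01} N.~Nikolov and I.~Todorov, Rationality of conformally invariant local correlation functions on compactified Minkowski space, \emph{Commun. Math. Phys.} 218 (2001), 417--436.

\bibitem[Pol88]{Pol88} J.~Polchinski, Scale and conformal invariance in quantum field theory, \emph{Nucl. Phys. B} 303 (1988), 226--236.

\bibitem[Pol70]{Poly70} A.~M.~Polyakov, Conformal symmetry of critical fluctuations, \emph{JETP Lett.} 12 (1970), 381--383.

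\bibitem[SS74]{SS74} B.~Schroer and J.~A.~Swieca, Conformal transformations for quantized fields, \emph{Phys. Rev. D} 10 (1974), 480--485.

\bibitem[Wie93]{Wie93} H.-W.~Wiesbrock, Half-sided modular inclusions of von-Neumann-algebras, \emph{Commun. Math. Phys.} 157 (1993), 83--92.

\end{thebibliography}
}

\end{document}
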